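\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22.3cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
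\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diver}{div}

\title[Partial segregation: optimal uniform H\"older estimates]{Elliptic systems modeling partial segregation: optimal uniform H\"older estimates for arbitrary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bounded solutions of competition-diffusion systems with ternary interactions are bounded in $C^{0,3/4}$, uniformly with respect to the competition parameter. The estimate holds in every dimension, for any number of components, and up to the boundary. It requires neither minimality nor a sign condition, and the modulus of continuity is sharp. Uniform bounds were previously known only for energy minimizers and for exponents below $3/4$. The endpoint case answers a question of Soave and Terracini.
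\end{abstract}

\maketitle

\section{Introduction}

When several densities compete strongly and the competition involves three of them at a time, the limiting configurations are only \emph{partially segregated}: two densities may coexist at a point, but three may not. The study of the variational version of this phenomenon was started by Soave and Terracini \cite{ST1,ST2}, with motivations coming from multicomponent liquids and gases.

Let $N\ge2$ and $d\ge3$. Fix numbers $a_{ijl}>0$, symmetric in the distinct indices $i,j,l\in\{1,\dots,d\}$, and for $s\in\R^d$ set
\[
P(s):=\sum_{i<j<l}a_{ijl}\,s_i^2s_j^2s_l^2,\qquad V_i(s):=\sum_{\substack{j<l\\ j,l\ne i}}a_{ijl}\,s_j^2s_l^2 .
\]
We consider classical solutions $\bu=(u_1,\dots,u_d)$ of
\begin{equation}\label{sys}
\Delta u_i=\beta\,u_i\,V_i(\bu)\quad\text{in }\Omega\subset\R^N,\qquad i=1,\dots,d,
\end{equation}
which is the Euler--Lagrange system of $\int(|\nabla\bu|^2+\beta P(\bu))$. For $d=3$ and $a_{123}=1$ this is the system $\Delta u_i=\beta u_i\prod_{j\ne i}u_j^2$ of \cite{ST1,ST2}. The basic problem is to find estimates that do not deteriorate as $\beta\to+\infty$.

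For $d=3$, it is proved in \cite[Theorems 1.1 and 1.2]{ST1} that bounded families of positive \emph{minimizers} are bounded in $C^{0,\alpha}$ for all $\alpha<\bar\nu$, where $\bar\nu=\bar\nu(N)\le2/3$. This holds in the interior and, for Lipschitz data, up to the boundary. In \cite[Theorems 1.6 and 1.7]{ST2} the interior bound for minimizers is extended to all $\alpha<3/4$, and the limits are shown to be $C^{0,3/4}$ and in general no better. Giaretto \cite{Gi} extended \cite{ST1} to minimizers with $d$ components, interactions of any order $k\ge 3$ and reaction terms, for exponents below a threshold not larger than $2/k$. Giaretto and Soave \cite{GS} studied the minimizers of the corresponding limit problem. Among other results, they obtained in the plane every exponent below $k/(2(k-1))$, and every exponent below $3/4$ when $k=4$. Non-variational models, which behave differently, are treated in \cite{BBF,CR}.

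For \eqref{sys}, these results leave three questions open.
\begin{itemize}
\item[($i$)] Does the uniform bound hold at the endpoint $\alpha=3/4$? This is posed as an open problem in \cite[Remark 1.8]{ST2}.
\item[($ii$)] Is minimality needed, even for a small exponent?
\item[($iii$)] What is the optimal uniform bound up to the boundary, and for $d>3$?
\end{itemize}
We answer all three.

\subsection{Main results}
Unless otherwise stated, constants depend only on $N$, $d$ and the coefficients $a_{ijl}$.

\begin{theorem}[Optimal local bounds]\label{thm:main}
There exists $C>0$ such that, for every $\beta>0$, every solution $\bu\in C^2(B_1,\R^d)$ of \eqref{sys} satisfies
\[
\sup_{\substack{x,x'\in B_{1/2}\\ x\neq x'}}\frac{|\bu(x)-\bu(x')|}{|x-x'|^{3/4}}\le C\osc_{B_1}\bu .
\]
\end{theorem}

The solution is not assumed to be minimal or stable, and its components may change sign. To describe the singular limit, let $\fm(s)$ be the third largest of the numbers $|s_1|,\dots,|s_d|$. Then $P(s)=0$ if and only if $\fm(s)=0$.

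\begin{corollary}\label{cor:main}
Let $\{\bu_\beta\}_{\beta>1}$ be solutions of \eqref{sys}, bounded in $L^\infty(\Omega)$. For every compact $K\subset\Omega$ there exists $C_K$, independent of $\beta$, such that
\[
\|\bu_\beta\|_{C^{0,3/4}(K)}\le C_K\qquad\text{and}\qquad \fm(\bu_\beta)\le C_K\,\beta^{-3/20}\quad\text{in }K.
\]
Along a sequence $\beta\to+\infty$, we have $\bu_\beta\to\bv$ in $H^1_\loc$ and in $C^{0,\alpha}_\loc$ for all $\alpha<3/4$, and $\beta P(\bu_\beta)\to0$ in $L^1_\loc$. The limit belongs to $C^{0,3/4}_\loc(\Omega)$ and satisfies $P(\bv)\equiv0$.
\end{corollary}

\begin{theorem}[Optimal global bounds]\label{thm:bdry}
Let $\Omega$ be a bounded domain with $C^1$ boundary, and let $\bpsi\in C^{0,3/4}(\pa\Omega,\R^d)$ satisfy $P(\bpsi)\equiv0$. For every $\beta>0$, every solution $\bu\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{sys} with $\bu=\bpsi$ on $\pa\Omega$ satisfies
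\[
\|\bu\|_{C^{0,3/4}(\overline\Omega)}\le C\|\bpsi\|_{C^{0,3/4}(\pa\Omega)},
\]
where $C$ depends also on $\Omega$, but not on $\beta$, $\bpsi$ or $\bu$.
\end{theorem}

\begin{theorem}[Sharp Liouville theorem]\label{thm:liou}
Every solution of \eqref{sys} in $\R^N$ such that
\[
\liminf_{R\to\infty}R^{-3/4}\osc_{B_R}\bu=0
\]
is constant. On the other hand, for $\beta=1$ there is a nonconstant solution $\bU$ in $\R^N$ with $|\bU(x)|\le C(1+|x|^{3/4})$, with nonnegative components, and with $\fm(\bU(0))>0$.
\end{theorem}

\begin{remark}
The maps $R^{-3/4}\bU(R\,\cdot)$, $R\geq 1$, solve \eqref{sys} with $\beta=R^5$ and are uniformly bounded in $B_1$. They show that the modulus $t^{3/4}$ in Theorem \ref{thm:main} cannot be replaced by any $o(t^{3/4})$. They also show that the rate $\beta^{-3/20}$ in Corollary \ref{cor:main} is sharp. Reaction terms and interactions of order $k\ge4$ are not considered in this paper.
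\end{remark}

\subsection{Comparison with two-by-two interactions, and ideas of the proof}
For binary interactions, uniform bounds for all exponents $\alpha<1$ were proved in \cite{NTTV}; see also \cite{CL,CTV,STTZ}. The endpoint Lipschitz bound is due to Soave and Zilio \cite{SZ}, and its proof uses the sharp Alt--Caffarelli--Friedman formula. The three-phase formula of \cite{ST1} cannot play this role here, since it does not see exponents above $2/3$.

Our first step is a bound with a small exponent, obtained by the blow-up scheme of \cite{CTV,NTTV,ST1}. In \cite[Lemma 4.9]{ST1}, minimality serves to exclude limits in which a component has an interior zero while a competing one has disappeared. For binary systems, such ``folded'' limits were excluded by Dancer, Wang and Zhang \cite{DWZ}. We prove the statement needed here by a sliding ball argument (Lemma \ref{lem:fold}). We then show that the only homogeneous limit of degree in $(0,3/4]$ is the triple junction $\bY$ found in \cite{ST2}. For minimizers with three components, \cite{ST2} already reduces the dimension by a topological argument. The one used here works for every $d$.

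The main difficulty is the endpoint. The Almgren frequency of a solution may stay slightly \emph{below} $3/4$ over arbitrarily many scales, and we must show that its deficit is summable over the dyadic scales. Compactness alone gives no rate. We prove a \L ojasiewicz-type inequality (Proposition \ref{prop:key}), which bounds the deficit by the $L^2$ norms squared of the failures of homogeneity and of translation invariance along the axis of $\bY$, plus lower order terms. These quantities are controlled by the increase of the frequency at finitely many points near the axis. The use of several centers to control derivatives along an axis is an idea from \cite{Si,NV,DMSV}. The outcome is that the deficit decays like a power of the scale.

\subsection*{Structure of the paper}
Section \ref{sec:mon} contains the monotonicity formulae, and Section \ref{sec:liou} the Liouville-type theorems. In Section \ref{sec:small} we obtain preliminary H\"older bounds and classify the limits of low frequency. Section \ref{sec:def} is devoted to the decay of the deficit. Theorems \ref{thm:main}, \ref{thm:bdry} and \ref{thm:liou} are proved in Sections \ref{sec:main}, \ref{sec:bdry} and \ref{sec:sharp}, respectively.

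\subsection*{Basic notation}
\begin{itemize}
\item $B_r(x)$ is an open ball and $S_r(x)$ its boundary; the center is omitted when it is $0$. The $\alpha$-H\"older seminorm on a set $A$ is $[\,\cdot\,]_{\alpha,A}$. A function is \emph{globally $\alpha$-H\"older} if this seminorm is finite on its whole domain.
\item A \emph{solution} is a $C^2$ solution of \eqref{sys} for some $\beta\ge0$. If $\bu$ is a solution, so is $\bu(x_0+r\,\cdot)/\lambda$, with parameter $\beta r^2\lambda^4$. We freely change the signs of the components and relabel them; the latter only permutes the $a_{ijl}$.
\item We write $x=(z,y)\in\R^2\times\R^{N-2}$, with polar coordinates $(\rho,\theta)$ for $z$. If $N=2$, the variable $y$ is absent. Let $\varphi$ be the $2\pi$-periodic function equal to $\sin(3\theta/4)$ on $[0,4\pi/3]$ and to $0$ on $[4\pi/3,2\pi]$. We set
\[
\bY(x):=\rho^{3/4}\big(\varphi(\theta),\varphi(\theta-\tfrac{2\pi}3),\varphi(\theta-\tfrac{4\pi}3),0,\dots,0\big),\qquad\text{so that }|\bY|=\rho^{3/4}.
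\]
A \emph{$Y$-profile} is any map obtained from a positive multiple of $\bY$ by a rigid motion of $\R^N$, a relabelling, and changes of sign of the components.
\end{itemize}

\section{Basic estimates and monotonicity formulae}\label{sec:mon}

We often use that a continuous nonnegative function is subharmonic as soon as it is subharmonic on its positivity set. In particular, if $\bu$ is a solution, then $u_i^\pm$ are subharmonic. By Kato's inequality, $\Delta|u_i|\ge|\Delta u_i|$. We test this inequality with a cutoff function, and then test the equation with $u_i-u_i(x)$ times a cutoff function. This gives, for $B_{2r}(x)\subset\Omega$,
\begin{equation}\label{cacc}
\int_{B_r(x)}|\Delta u_i|\le Cr^{N-2}\osc_{B_{2r}(x)}u_i,\qquad \int_{B_r(x)}|\nabla u_i|^2\le Cr^{N-2}\big(\osc_{B_{2r}(x)}u_i\big)^2 .
\end{equation}
Every triple of indices contains one with $|u_i|\le\fm(\bu)$. Hence
\begin{equation}\label{Pm}
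|u_j\Delta u_j|\le\beta P(\bu)\le\fm(\bu)\sum_i|\Delta u_i|\qquad\text{for every }j.
\end{equation}
For compactly supported smooth functions $\phi$ and vector fields $X$, we also have the two variational identities
\begin{gather}
\int\phi\,\big(|\nabla\bu|^2+3\beta P(\bu)\big)+\bu\cdot(\nabla\phi\cdot\nabla)\bu=0,\label{outer}\\
\int\big(|\nabla\bu|^2+\beta P(\bu)\big)\diver X-2\sum_{a,b}\pa_aX_b\,\pa_a\bu\cdot\pa_b\bu=0.\label{inner}
\end{gather}

\begin{definition}
We denote by $\cG(\Omega)$ the set of locally uniform limits of solutions with parameters $\beta_n\to+\infty$, defined on open sets which eventually contain every compact subset of $\Omega$.
\end{definition}

\begin{lemma}\label{lem:lim}
Let $\bu_n$ be solutions with $\bu_n\to\bv$ locally uniformly and $\beta_n\to\beta\in[0,+\infty]$. Then $\bu_n\to\bv$ in $H^1_\loc$, and $v_i^\pm$ are subharmonic. If $\beta<+\infty$, then $\bv$ is a solution. If $\beta=+\infty$, then $P(\bv)\equiv0$, $\beta_nP(\bu_n)\to0$ in $L^1_\loc$, and $v_i$ is harmonic in $\{v_i\ne0\}$.
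\end{lemma}

\begin{proof}
By \eqref{cacc}, $\Delta\bu_n$ is bounded in $L^1_\loc$. The strong convergence follows from
\[
\int\phi|\nabla(\bu_n-\bu_m)|^2=\frac12\int|\bu_n-\bu_m|^2\Delta\phi-\int\phi\,(\bu_n-\bu_m)\cdot\Delta(\bu_n-\bu_m).
\]
Subharmonicity and the case $\beta<+\infty$ are clear. If $\beta=+\infty$, then \eqref{Pm} bounds $\beta_nP(\bu_n)$ in $L^1_\loc$, so $P(\bv)\equiv0$. Thus $\fm(\bu_n)\to0$ locally uniformly, and \eqref{Pm} gives the remaining assertions.
\end{proof}

For elements of $\cG$, the term $\beta P$ is to be read as $0$. With this convention \eqref{outer}, \eqref{inner} and the second estimate in \eqref{cacc} hold in $\cG$. The class is invariant under rescaling. By a diagonal argument it is closed under locally uniform convergence, and such convergence is strong in $H^1_\loc$.

For $\overline{B_r(x_0)}\subset\Omega$ and $\gamma>0$ we define
\begin{gather*}
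H(x_0,r):=r^{1-N}\int_{S_r(x_0)}|\bu|^2,\qquad \Pi(x_0,r):=r^{2-N}\int_{B_r(x_0)}\beta P(\bu),\\
E(x_0,r):=r^{2-N}\int_{B_r(x_0)}|\nabla\bu|^2+\Pi(x_0,r),\qquad \cN:=\frac EH,\qquad W_\gamma:=r^{-2\gamma}(E-\gamma H).
\end{gather*}
We write $H(\bu,x_0,r)$, and so on, when the map has to be specified. By subharmonicity, $H$ is nondecreasing in $r$, and
\begin{equation}\label{supH}
\sup_{B_{r/2}(x_0)}|\bu|^2\le CH(x_0,r).
\end{equation}
The Almgren-type formula below is in \cite[Section 2]{ST2} for $d=3$, and $W_\gamma$ is a Weiss-type energy \cite{We}.

\begin{proposition}\label{prop:mon}
Let $\bu\not\equiv0$ be a solution in a domain $\Omega$, or an element of $\cG(\Omega)$. Then $H>0$, the function $\cN(x_0,\cdot)$ is nondecreasing, and for $s<r$
\begin{gather}
\Big(\frac rs\Big)^{2\cN(x_0,s)}\le\frac{H(x_0,r)}{H(x_0,s)}\le e^{2\cN(x_0,r)}\Big(\frac rs\Big)^{2\cN(x_0,r)},\label{doub}\\
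W_\gamma(x_0,r)-W_\gamma(x_0,s)\ge2\int_{B_r(x_0)\setminus B_s(x_0)}\frac{|(x-x_0)\cdot\nabla\bu-\gamma\bu|^2}{|x-x_0|^{N+2\gamma}}\,dx+2\int_s^r\frac{\Pi(x_0,t)}{t^{1+2\gamma}}\,dt.\label{weiss}
\end{gather}
In particular, if $\cN(x_0,\cdot)\equiv\gamma>0$, then $\bu$ is $\gamma$-homogeneous about $x_0$.
\end{proposition}

\begin{proof}
Let $\bu$ be a solution, and set $J:=r^{2-N}\int_{S_r(x_0)}\bu\cdot\pa_r\bu$ and $I:=r^{3-N}\int_{S_r(x_0)}|\pa_r\bu|^2$. From \eqref{outer} and \eqref{inner},
\begin{equation}\label{J}
J=E+2\Pi,\qquad rH'=2J,\qquad rE'=2I+2\Pi .
\end{equation}
Since $EJ\le J^2\le IH$, we have $r\cN'\ge2\Pi/H$ wherever $H>0$. Hence
\begin{equation}\label{logH}
2\cN\le r(\log H)'\le2\cN+2r\cN',
\end{equation}
which gives \eqref{doub}. Moreover $r^{1+2\gamma}W_\gamma'=2(I-2\gamma J+\gamma^2H)+(2+4\gamma)\Pi$, which gives \eqref{weiss}. These inequalities pass to $\cG$ by Lemma \ref{lem:lim}. By \eqref{doub}, if $H(x_0,\cdot)$ vanishes at one radius then it vanishes at all radii. So the interior of $\{\bu=0\}$ is closed in $\Omega$, hence empty, and $H>0$.
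\end{proof}

We shall use the normalized rescalings
\[
\bu_{x,r}:=\frac{\bu(x+r\,\cdot)}{\sqrt{H(x,r)}}.
\]
If $\bu$ is a solution, then $\bu_{x,r}$ is a solution with parameter
\[
\fb(x,r):=\beta r^2H(x,r)^2 .
\]

\section{Liouville-type theorems}\label{sec:liou}

\subsection{Essentially known results}
The first two lemmas are variants of results in \cite{NTTV,STTZ}.

\begin{lemma}\label{lem:acf}
Let $\alpha<1$, and let $f,g$ be continuous, nonnegative, and bounded by $C(1+|x|^\alpha)$.
\begin{itemize}
\item[($i$)] If $f,g$ are subharmonic in $\R^N$ and $fg\equiv0$, then $f\equiv0$ or $g\equiv0$.
\item[($ii$)] If $f$ is subharmonic in a half-space and vanishes on its boundary, then $f\equiv0$ in the half-space.
\end{itemize}
\end{lemma}

\begin{proof}
If both functions in ($i$) are nontrivial, they have a common zero, say $0$. By \cite{ACF}, the product
\[
r^{-4}\int_{B_r}\frac{|\nabla f|^2}{|x|^{N-2}}\int_{B_r}\frac{|\nabla g|^2}{|x|^{N-2}}
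\]
is nondecreasing, and it is positive for large $r$. But each integral is $O(r^{2\alpha})$ by the weighted Caccioppoli inequality, a contradiction. For ($ii$), apply ($i$) to the extension of $f$ by zero and to its mirror image.
\end{proof}

\begin{lemma}\label{lem:bin}
Let $f,g\ge0$ be globally $\alpha$-H\"older in $\R^N$, with $\alpha<1$. If $\Delta f\ge\kappa fg^2$ and $\Delta g\ge\kappa gf^2$ for some $\kappa>0$, then $f\equiv0$ or $g\equiv0$.
\end{lemma}

\begin{proof}
As in \eqref{cacc}, $\int_{B_1(x)}fg^2$ is bounded independently of $x$. Hence $\min\{f,g\}\le C_0$ for some $C_0$. By Lemma \ref{lem:acf}, applied to $(f-C_0)^+$ and $(g-C_0)^+$, one of the two functions is bounded, say $g$. Suppose that $s:=\sup g>0$. The averages of $g$ on $B_R$ tend to $s$ by subharmonicity, so $|\{g<s/2\}\cap B_{2R}|=o(R^N)$. With $M(R):=\sup_{B_R}f$, we obtain
\[
M(R)\le C\fint_{B_{2R}}f\le o(1)M(2R)+C\fint_{B_{2R}}fg^2\le\big(o(1)+CR^{-2}\big)M(4R).
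\]
As $M$ grows at most polynomially, $f\equiv0$.
\end{proof}

For nonnegative solutions with $d=3$, the next lemma is \cite[Corollary 1.5]{ST1}.

\begin{lemma}\label{lem:tern}
There exists $\alpha_0=\alpha_0(N)\in(0,1/2)$ such that every solution in $\R^N$ with $|\bu|\le C(1+|x|^{\alpha_0})$ is constant.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and then $\alpha_0$ so small that $(1-\tau)^N\ge19/20$ and $(\tau/2)^{4\alpha_0}\ge19/20$. If $\beta=0$, or if at most two components are nontrivial, then $\bu$ is harmonic, hence constant. Otherwise, let $u_1,u_2,u_3$ be nontrivial, and set $M_i(R):=\sup_{B_R}|u_i|$. Since $M_1M_2M_3=O(R^{3\alpha_0})$, there are arbitrarily large $R$ such that
\[
\prod_{i=1}^3 \frac{M_i(\tau R)}{M_i(2R)}\ge(\tau/2)^{4\alpha_0}.
\]
Each factor is then at least $19/20$. By the mean value inequality, $F_i:=|u_i|/M_i(2R)\in[0,1]$ has average at least $(19/20)^2>9/10$ on $B_R$. Therefore $\fint_{B_R}F_1F_2^2F_3^2\ge1/2$. Now \eqref{cacc} for $u_1$ gives $\beta M_2(2R)^2M_3(2R)^2\le CR^{-2}$, which is false for large $R$.
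\end{proof}

\subsection{Absence of folding}
The next lemma takes the place of minimality.

\begin{lemma}\label{lem:fold}
Let $\bu_n$ be solutions in a ball $D$. Assume that, uniformly in $D$,
\[
u_{2,n}\to f\ge0,\qquad u_{j,n}\to0\quad\text{for }j\ge3,
\]
and that $m_n\le|u_{1,n}|\le2m_n$ in $D$, for constants $m_n$ with $\inf_nm_n>0$. Then $f$ is harmonic in $D$.
\end{lemma}

\begin{proof}
Let $f_n:=u_{2,n}$. Since $\fm(\bu_n)\to0$, \eqref{cacc} and \eqref{Pm} show that $f$ is harmonic in $\{f>0\}$. Set
\[
A_n:=\beta_nm_n^2\min a_{ijl},\qquad g_n:=\Lambda\sum_{j\ge3}|u_{j,n}|.
\]
If the constant $\Lambda$ is large enough, then for large $n$
\begin{equation}\label{fg}
\Delta g_n\ge A_nf_n^2g_n,\qquad\Delta f_n=q_nf_n\quad\text{with }0\le q_n\le A_ng_n^2 .
\end{equation}
If $A_n$ has a bounded subsequence, we are done, so let $A_n\to+\infty$. It suffices to exclude that $f$ has both zeros and positive values. If it does, after a translation and a dilation we may assume that $\overline{B_2}\subset D$, that $f>0$ in $B_1$, and that $f$ vanishes somewhere on $S_1$.

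\smallskip
\emph{Step 1) A contact point.} Let $R_n$ be the largest radius in $(0,3/2]$ such that $f_n>g_n$ in $B_{R_n}$. Then $\liminf R_n\ge1$. In $B_{R_n}$ we have $\Delta(f_n-g_n)\le A_nf_ng_n(g_n-f_n)\le0$, and $f_n-g_n$ is bounded away from $0$ on $\overline{B_{1/2}}$. Comparison with a radial harmonic function gives
\begin{equation}\label{hopf}
f_n\ge f_n-g_n\ge c\,(R_n-|x|)\quad\text{in }B_{R_n},
\end{equation}
with $c>0$ independent of $n$. Since $f$ has a zero on $S_1$, it follows that $R_n\to1$. So there is $x_n\in S_{R_n}$ with $f_n(x_n)=g_n(x_n)$.

\smallskip
\emph{Step 2) An upper bound at the scale $\ell_n:=A_n^{-1/4}$.} The function $G_n:=g_n+f_n^-$ is subharmonic, and equals $g_n$ in $B_{R_n}$. Let $M_n(r):=\max_{\overline{B_r}}G_n$ and $\eps_n:=M_n(2)\to0$. If $|x|=R_n-2\ell_n$, then \eqref{fg} and \eqref{hopf} give $\Delta G_n\ge c^2\ell_n^{-2}G_n$ in $B_{\ell_n}(x)$. By comparison in these balls,
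\[
M_n(R_n-2\ell_n)\le\vartheta M_n(R_n+\ell_n),
\]
with $\vartheta<1$ independent of $n$. Comparison with a radial harmonic function in $B_2\setminus B_{R_n-2\ell_n}$ gives
\[
M_n(R_n+\ell_n)\le M_n(R_n-2\ell_n)+C\eps_n\ell_n .
\]
Therefore $M_n(R_n+\ell_n)\le C\eps_n\ell_n$.

\smallskip
\emph{Step 3) Conclusion.} Let $F_n:=f_n(x_n+\ell_n\,\cdot)/\ell_n$ in $B_1$. By Step 2,
\[
F_n\ge-C\eps_n,\qquad F_n(0)\le C\eps_n,\qquad\Delta F_n=\tilde q_nF_n\quad\text{with }0\le\tilde q_n\le C\eps_n^2 .
\]
The Harnack inequality for $F_n+C\eps_n$ shows that $F_n\to0$ uniformly in $\overline{B_{1/2}}$. But \eqref{hopf} gives $F_n(-x_n/(2R_n))\ge c/2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:fold}
Let $\bv\in\cG(\Omega)$, with $v_1,v_2\ge0$ and $v_j\equiv0$ for $j\ge3$. Then $\bv$ is harmonic in $\{\bv\ne0\}$.
\end{corollary}

\begin{proof}
Near a point where $v_1>0$, the function $v_1$ is harmonic by Lemma \ref{lem:lim}, and $v_2$ is harmonic by Lemma \ref{lem:fold}. The roles of the two indices can be exchanged.
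\end{proof}

\subsection{A Liouville theorem for partially segregated limits}
Suppose that a continuous map $\bv\not\equiv0$ on $\R^N$ is $\gamma$-homogeneous, $\gamma>0$, about each of its zeros. If $0$ and $p$ are zeros, then
\[
\bv(x+p)=\lambda^{-\gamma}\bv(\lambda x+p)=\bv(x+p/\lambda)\to\bv(x)\quad\text{as }\lambda\to\infty .
\]
Consequently,
\begin{equation}\label{affine}
\text{$\cZ:=\{\bv=0\}$ is empty or an affine subspace, along which $\bv$ is translation invariant.}
\end{equation}

\begin{theorem}\label{thm:rigid}
Let $\gamma\in(0,3/4]$, and let $\bv\in\cG(\R^N)$ be nonconstant, with $|\bv|\le C(1+|x|^\gamma)$. Assume that $\bv$ is $\gamma$-homogeneous about each of its zeros, if it has any. Then $\gamma=3/4$ and $\bv$ is a $Y$-profile.
\end{theorem}

\begin{proof}
Let $\omega_i:=\{v_i\ne0\}$. The restriction of $|v_i|$ to a connected component of $\omega_i$, extended by zero, is subharmonic. By Lemma \ref{lem:acf}, each $\omega_i$ is therefore connected, and any two nonempty ones intersect. In particular we may assume that $v_i\ge0$. Also, $\R^N\setminus\cZ=\bigcup_i\omega_i$ is connected, so by \eqref{affine} the set $\cZ$ is empty or has codimension at least $2$.

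If at most two components are nontrivial, then $\bv$ is harmonic outside $\cZ$ by Corollary \ref{cor:fold}. Since $\cZ$ is removable, $\bv$ is harmonic in $\R^N$, hence constant. So we may assume that $\omega_1,\omega_2,\omega_3$ are nonempty.

The open connected sets $A:=\omega_1$ and $A':=\bigcup_{j\ge2}\omega_j$ cover $\R^N\setminus\cZ$. Since $P(\bv)\equiv0$, the open sets $\omega_1\cap\omega_j$, $j\ge2$, are pairwise disjoint, and at least two of them are nonempty. Thus $A\cap A'$ is disconnected. By the Mayer--Vietoris sequence, $H_1(\R^N\setminus\cZ)\ne0$. Hence $\cZ$ is nonempty and has codimension exactly $2$.

In suitable coordinates, $v_i=\rho^\gamma\varphi_i(\theta)$, with $\varphi_i''=-\gamma^2\varphi_i$ on the connected set $\{\varphi_i>0\}$. If nonempty, this set is an arc of length $\pi/\gamma\ge4\pi/3$. No point belongs to three arcs, so the total length is at most $4\pi$. Thus there are exactly three arcs, and $\gamma=3/4$. The complementary arcs have length $2\pi/3$ and cover the circle. Up to an isometry, we find $v_i=c_iY_i$ with $c_1,c_2,c_3>0$.

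Finally, by \eqref{inner}, the tensor $2\,\pa_a\bv\cdot\pa_b\bv-|\nabla\bv|^2\delta_{ab}$ is divergence free. The jump of its normal-normal component across $\{\theta=2\pi/3\}$ is $\frac9{16}\rho^{-1/2}(c_2^2-c_3^2)$. So $c_2=c_3$, and likewise $c_1=c_2$.
\end{proof}

\section{Preliminary H\"older bounds and limits of low frequency}\label{sec:small}

\subsection{Blow-up analysis}

\begin{lemma}\label{lem:unb}
Let $\alpha\in(0,1)$, and let $\bv_n$ be solutions in $B_{R_n}$, $R_n\to\infty$, with $[\bv_n]_{\alpha,B_{R_n}}\le C$ and $|\bv_n(0)|\to\infty$. Then $\bv_n-\bv_n(0)\to0$ locally uniformly.
\end{lemma}

\begin{proof}
Passing to a subsequence, there is a nonempty set of indices $\mathcal U$ with the following properties. For $i\in\mathcal U$, we have $|v_{i,n}(0)|\to\infty$ and $v_{i,n}-v_{i,n}(0)\to w_i$. For $i\notin\mathcal U$, we have $v_{i,n}\to w_i$. The convergence is locally uniform, and the $w_i$ are globally $\alpha$-H\"older. We must show that they are constant. Note that $v_{i,n}/v_{i,n}(0)\to1$ for $i\in\mathcal U$, and that $\Delta\bv_n$ is bounded in $L^1_\loc$ by \eqref{cacc}.

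\smallskip
\emph{Step 1) $i\in\mathcal U$.} The terms $\beta_na_{ijl}v_{i,n}v_{j,n}^2v_{l,n}^2$ of $\Delta v_{i,n}$ have the same sign, so each is bounded in $L^1_\loc$. If $j\notin\mathcal U$, the term is bounded in modulus by $|v_{j,n}/v_{i,n}|\,|\Delta v_{j,n}|$, which tends to $0$ in $L^1_\loc$. The same holds if $l\notin\mathcal U$. If $j,l\in\mathcal U$, the term is a constant times $1+o(1)$. Hence $\Delta w_i$ is constant. Having sublinear growth, $w_i$ is constant.

\smallskip
\emph{Step 2) $i\notin\mathcal U$, and $\mathcal U$ has at least two elements.} Here $\beta_nV_i(\bv_n)=\lambda_n(1+o(1))$ locally uniformly, for suitable constants $\lambda_n\ge0$. If $\lambda_n$ is unbounded, the $L^1$ bound gives $w_i\equiv0$. Otherwise $\Delta w_i=\lambda w_i$ with $\lambda\ge0$, and a solution of this equation with sublinear growth is constant.

\smallskip
\emph{Step 3) $i\notin\mathcal U$, and $\mathcal U=\{1\}$.} We may assume that $\beta_nv_{1,n}(0)^2\to A\in[0,+\infty]$. It is enough to show that $w_2,\dots,w_d$ are harmonic. If $A<+\infty$, then
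\[
\Delta w_i=Aw_i\sum_{j\ne1,i}a_{1ij}w_j^2 .
\]
Either $A=0$ or, by Lemma \ref{lem:bin}, at most one of these functions is nontrivial. In both cases they are harmonic. If $A=+\infty$, the $L^1$ bound gives $w_iw_j\equiv0$ for distinct $i,j\ge2$. By Lemma \ref{lem:acf}, at most one of the functions $w_i^\pm$, $i\ge2$, is nontrivial, say $w_2^+$. Then $w_2$ is harmonic by Lemma \ref{lem:fold}.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\bu$ be a solution in $B_1$, and let $\alpha_0$ be as in Lemma \ref{lem:tern}.
\begin{itemize}
\item[($i$)] $[\bu]_{\alpha_0,B_{1/2}}\le C\osc_{B_1}\bu$.
\item[($ii$)] If $\inf_{B_1}|\bu|\ge\osc_{B_1}\bu$, then $[\bu]_{3/4,B_{1/2}}\le C\osc_{B_1}\bu$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha=\alpha_0$ in case ($i$), and $\alpha=3/4$ in case ($ii$). We may assume that $\bu\in C^2(\overline{B_1})$ and $\osc_{B_1}\bu=1$. With $\delta(x,x'):=\min\{1-|x|,1-|x'|\}$, it suffices to bound
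\[
L:=\max_{x\ne x'}\ \delta(x,x')^\alpha\,\frac{|\bu(x)-\bu(x')|}{|x-x'|^\alpha}.
\]
Suppose that $L_n\to\infty$ along a sequence $\bu_n$, the maximum being attained at $x_n,x_n'$. Set
\[
r_n:=|x_n-x_n'|,\qquad\delta_n:=\delta(x_n,x_n'),\qquad\lambda_n:=|\bu_n(x_n)-\bu_n(x_n')|\le1 .
\]
Then $\delta_n/r_n\to\infty$. The solutions $\bv_n:=\bu_n(x_n+r_n\,\cdot)/\lambda_n$ have $\alpha$-H\"older seminorm at most $2^\alpha$ in $B_{\delta_n/(2r_n)}$, and oscillation at least $1$ in $\overline{B_1}$. By Lemma \ref{lem:unb}, $\bv_n(0)$ is bounded.

In case ($i$), a subsequence converges to a nonconstant, globally $\alpha_0$-H\"older map $\bv$. By Lemma \ref{lem:tern}, it is not a solution, so $\bv\in\cG(\R^N)$. At any zero $p$ of $\bv$ we have $H(p,r)\le Cr^{2\alpha_0}$ for all $r>0$. Letting $r\to\infty$ and $s\to0$ in the two inequalities \eqref{doub}, respectively, we get $\cN(p,\cdot)\equiv\alpha_0$. So $\bv$ is $\alpha_0$-homogeneous about $p$, which contradicts Theorem \ref{thm:rigid}.

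In case ($ii$), we apply ($i$) in $B_{\delta_n}(x_n)$ and find $\lambda_n\le C(r_n/\delta_n)^{\alpha_0}\to0$. Then $|\bv_n(0)|\ge1/\lambda_n\to\infty$, again a contradiction.
\end{proof}

Estimate ($i$) passes to $\cG$. Hence locally bounded sequences of solutions, or of elements of $\cG$, converge up to subsequences, locally uniformly and in $H^1_\loc$. The quantities $E$, $H$ and, for nontrivial limits, $\cN$ converge as well. By \eqref{supH} and \eqref{doub}, this applies in particular to rescalings $(\bu_n)_{x_n,r_n}$ such that $\cN(\bu_n,x_n,R_nr_n)$ is bounded for some $R_n\to\infty$. The limit is then defined in $\R^N$ and has $H(0,1)=1$. We refer to these facts as \emph{compactness}.

\subsection{The lowest frequency}

\begin{proposition}\label{prop:low}
Let $\bv\in\cG(\R^N)$ be nontrivial, with $\bv(0)=0$ and $\cN(0,r)\le3/4$ for all $r$. Then $\bv$ is a $Y$-profile.
\end{proposition}

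\begin{proof}
Let $\gamma_*$ be the infimum of $\cN(\bw,p,0^+)$ over all domains $\Omega$, all nontrivial $\bw\in\cG(\Omega)$, and all zeros $p$ of $\bw$. By Proposition \ref{prop:small}($i$) and \eqref{doub}, $\gamma_*\ge\alpha_0$. By assumption, $\gamma_*\le3/4$.

Choose $\bw_n$, zeros $p_n$ and radii $r_n$ with $\cN(\bw_n,p_n,nr_n)\le\gamma_*+1/n$. By compactness, $(\bw_n)_{p_n,r_n}$ converges along a subsequence to a nontrivial $\bw\in\cG(\R^N)$ with
\begin{equation}\label{extremal}
\bw(0)=0,\qquad\cN(\bw,0,\cdot)\le\gamma_* .
\end{equation}
Any $\bw$ with these properties satisfies $|\bw|\le C(1+|x|^{\gamma_*})$, by \eqref{supH} and \eqref{doub}. By \eqref{doub} again, $\cN(\bw,p,r)\le\gamma_*$ for all $p$ and $r$. If $p$ is a zero, equality holds by the definition of $\gamma_*$, so $\bw$ is $\gamma_*$-homogeneous about $p$. Theorem \ref{thm:rigid} shows that $\gamma_*=3/4$ and that $\bw$ is a $Y$-profile. In particular $\bv$ satisfies \eqref{extremal}, and is a $Y$-profile.
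\end{proof}

\section{Decay of the frequency deficit}\label{sec:def}

\subsection{A \L ojasiewicz-type inequality}

\begin{proposition}\label{prop:key}
There exist $\eps_0,\sigma,C>0$ with the following property. Let $\bu$ be a solution in $B_8$, with $\beta>0$ and $|\bu-\bY|\le\eps_0$ in $B_8$. For $\gamma\in[5/8,3/4]$, set
\[
\cD:=\int_{B_6}\big(|\nabla_y\bu|^2+\beta P(\bu)\big)+\int_{B_6\setminus B_1}|x\cdot\nabla\bu-\gamma\bu|^2 .
\]
Then
\[
\frac34-\gamma\le C\big(\cD+W_\gamma(0,2)^++\beta^{-\sigma}\big).
\]
\end{proposition}

\begin{proof}
All constants below are uniform in $\gamma$. By \eqref{cacc} and \eqref{Pm}, $\int_{B_6}(|\nabla\bu|^2+\beta P(\bu))\le C$, and so $\cD\le C$. Subscripts $\rho$ and $\theta$ denote derivatives. Set
\[
\bZ:=\rho\,\bu_\rho-\gamma\bu,\qquad Q:=|\bu_\theta|^2-\gamma^2|\bu|^2,\qquad b:=|\nabla_y\bu|^2+\beta P(\bu).
\]
Then $\int_{B_6\setminus B_1}|\bZ|^2+\int_{B_6}b\le C\cD$. We shall bound a weighted integral of $Q$ from above and from below.

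\smallskip
\emph{Step 1) Two identities.} Let $\psi=\psi(\rho,y)$ be a smooth function on $\R^N$, supported in $B_6$ and constant in $B_1$. Put
\[
\cL(\psi):=\int\bu\cdot\Big(\frac{\psi_\rho}\rho\,\bZ+(\nabla_y\psi\cdot\nabla_y)\bu\Big).
\]
With $X=\psi\,(z,0)$, identity \eqref{inner} reads
\[
\int\frac{\psi_\rho}\rho\big(|\bu_\theta|^2-|\rho\bu_\rho|^2\big)-2\rho\,\bu_\rho\cdot(\nabla_y\psi\cdot\nabla_y)\bu+(2\psi+\rho\psi_\rho)\,b=0 .
\]
Substituting $\rho\bu_\rho=\gamma\bu+\bZ$, we obtain
\begin{equation}\label{id1}
\int\frac{\psi_\rho}\rho\,Q=2\gamma\cL(\psi)+O(\cD).
\end{equation}
Assume now in addition that $\psi=0$ in $B_1$ and $|\psi|\le C\rho^2$. For any bounded $h=h(\theta)$, an integration by parts in $\rho$ gives
\begin{equation}\label{ibp}
\int h\,\frac{\psi_\rho}\rho\,|\bu|^2=-2\int h\,\frac\psi{\rho^2}\big(\gamma|\bu|^2+\bu\cdot\bZ\big).
\end{equation}
Identity \eqref{outer} with $\phi=\psi$ reads
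\[
\int\frac\psi{\rho^2}\big(Q+2\gamma^2|\bu|^2+2\gamma\,\bu\cdot\bZ\big)+\gamma\int\frac{\psi_\rho}\rho|\bu|^2+\cL(\psi)=O(\cD).
\]
By \eqref{ibp} with $h=1$, this says that $\int\psi\rho^{-2}Q=-\cL(\psi)+O(\cD)$. Combining with \eqref{id1}, the terms $\cL(\psi)$ cancel, and
\begin{equation}\label{id2}
\int\Big(\frac{\psi_\rho}\rho+2\gamma\frac\psi{\rho^2}\Big)Q=O(\cD).
\end{equation}

\smallskip
\emph{Step 2) The upper bound.} Let $w\ge0$ be a nontrivial smooth radial function on $\R^N$, supported in $\{1<|x|<2\}$. Let $\psi_0$ be the compactly supported function with $\nabla\psi_0=-w\,x$. By \eqref{id1} and \eqref{J},
\begin{align*}
\int wQ&=2\gamma\int w\,\bu\cdot(x\cdot\nabla\bu-\gamma\bu)+O(\cD)\\
&=2\gamma\int_1^2w(r)\,r^{N-1}\big(r^{2\gamma}W_\gamma(0,r)+2\Pi(0,r)\big)\,dr+O(\cD)\le C\big(W_\gamma(0,2)^++\cD\big),
\end{align*}
since $W_\gamma$ is nondecreasing.

We now move the weight away from the axis $\{\rho=0\}$. Fix a smooth $\zeta\ge0$, supported in $(3,4)$, with $\int\zeta=1$. Regarding $w$ as a function of $(\rho,y)$, define
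\begin{gather*}
\chi(y):=\int_0^\infty t^{2\gamma+1}w(t,y)\,dt,\qquad\tilde w:=\rho^{-2\gamma-1}\zeta(\rho)\chi(y),\\
\psi_1:=\rho^{-2\gamma}\int_0^\rho t^{2\gamma+1}(w-\tilde w)(t,y)\,dt .
\end{gather*}
Multiplying $w$ by a constant, we assume that $\int\chi\,dy=1$. The function $\psi_1$ vanishes in $B_1$, for $\rho\ge4$, and for $|y|\ge2$. For $\rho<3$ it equals $\rho^2\int_0^1t^{2\gamma+1}w(t\rho,y)\,dt$. So it is smooth and admissible in \eqref{id2}, and
\[
\frac{(\psi_1)_\rho}\rho+2\gamma\frac{\psi_1}{\rho^2}=w-\tilde w .
\]
Let $\bu=\rho^\gamma\tilde\bu$ and $S:=|\tilde\bu|^2$. Let $d\mu:=\zeta(\rho)\chi(y)\,d\rho\,dy$, a probability measure on $T:=[3,4]\times\{|y|\le2\}$. We conclude that
\begin{equation}\label{upper}
\int_T\int_0^{2\pi}\big(|\tilde\bu_\theta|^2-\gamma^2S\big)\,d\theta\,d\mu=\int\tilde w\,Q\le C\big(W_\gamma(0,2)^++\cD\big).
\end{equation}
For $\eps_0$ small, we have $1/4\le S\le4$ when $(\rho,y)\in T$.

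\smallskip
\emph{Step 3) $S$ is almost constant.} Let $h(\theta)$ be $\cos k\theta$ or $\sin k\theta$, with $k\ge1$. Let $g$ be a primitive of $h$ with $|g|\le1$, and let $\psi:=\rho^2\tilde w$. In this step, $\approx$ means equality up to $O(\sqrt\cD)$, uniformly in $k$. Identity \eqref{inner} with $X=\psi g\,(-z_2,z_1,0)$ reads
\[
\int\psi h\big(|\bu_\rho|^2-\rho^{-2}|\bu_\theta|^2+b\big)-2g\,\bu_\theta\cdot\big(\psi_\rho\bu_\rho+(\nabla_y\psi\cdot\nabla_y)\bu\big)=0 .
\]
We substitute $\rho\bu_\rho=\gamma\bu+\bZ$, integrate by parts in $\theta$, and use \eqref{ibp}. This gives
\[
0\approx\int\tilde wh\big(\gamma^2|\bu|^2-|\bu_\theta|^2\big)+\gamma\int h\frac{\psi_\rho}\rho|\bu|^2\approx-\int\tilde wh\big(\gamma^2|\bu|^2+|\bu_\theta|^2\big).
\]
Next, \eqref{outer} with $\phi=\psi h$, together with \eqref{ibp}, gives
\[
0\approx\int\tilde wh\big(\gamma^2|\bu|^2+|\bu_\theta|^2\big)-2\gamma^2\int\tilde wh|\bu|^2-\frac12\int\tilde wh''|\bu|^2 .
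\]
Here the last term is computed exactly, so no derivative of $h$ enters the error. With $\bar S(\theta):=\int_TS\,d\mu$, the two relations yield
\[
|k^2-4\gamma^2|\,\Big|\int_0^{2\pi}h\bar S\,d\theta\Big|\le C\sqrt\cD .
\]
Since $2\gamma\in[5/4,3/2]$ stays away from the integers, we can sum the Fourier series of $\bar S$. Thus $|\bar S-s|\le C\sqrt\cD$, where $s\in[1/4,4]$ is the mean of $\bar S$.

Moreover, $|S_\rho|+|\nabla_yS|\le C(|\bZ|+|\nabla_y\bu|)$ for $(\rho,y)\in T$. For each $\theta$ we apply the Poincar\'e inequality on the convex set $T$, using that $\mu$ has bounded density and that $\bar S(\theta)$ minimizes $c\mapsto\int_T(S-c)^2d\mu$. We obtain
\begin{equation}\label{var}
\int_T\int_0^{2\pi}(S-s)^2\,d\theta\,d\mu\le C\cD .
\end{equation}

\smallskip
\emph{Step 4) The length of $\bn:=\bu/|\bu|$.} By Proposition \ref{prop:small}($i$), $P(\bu)$ is bounded in $C^{0,\alpha_0}(B_6)$. Also $\int_{B_6}P(\bu)\le C/\beta$. Hence $P(\bu)\le C\beta^{-\alpha_0/(N+\alpha_0)}$ in $B_5$, and so
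\[
\fm(\bu)\le C\beta^{-\sigma}\quad\text{in }B_5,\qquad\sigma:=\frac{\alpha_0}{6(N+\alpha_0)} .
\]
Fix $(\rho,y)\in T$. For $\theta\in[\pi/3,\pi]$ we have $u_1\ge1$, if $\eps_0$ is small. The function $|u_2|-\max_{j\ge3}|u_j|$ is negative at $\theta=\pi/3$ and positive at $\theta=\pi$, so it vanishes in between. At that point $|u_j|\le\fm(\bu)+C\eps_0\mathbf 1_{\emptyset}=\fm(\bu)$ for all $j\ne1$, provided $u_1$ is the largest component; and it is, because $\bY$ is there close to a positive multiple of the first coordinate vector. Thus $\bn$ is within $C\beta^{-\sigma}$ of that vector. In the same way, $\bn$ passes within $C\beta^{-\sigma}$ of the second and of the third coordinate vector. These three points have mutual distance $\pi/2$ on the unit sphere, so
\begin{equation}\label{length}
\int_0^{2\pi}|\bn_\theta|\,d\theta\ge\frac{3\pi}2-C\beta^{-\sigma}.
\end{equation}

\smallskip
\emph{Step 5) Conclusion.} We have $|\tilde\bu_\theta|^2\ge S|\bn_\theta|^2\ge\frac32s|\bn_\theta|-\frac9{16}s^2/S$. Equivalently,
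\[
|\tilde\bu_\theta|^2-\frac9{16}S\ge\frac32s\Big(|\bn_\theta|-\frac34\Big)-\frac9{16}\frac{(S-s)^2}S .
\]
By \eqref{var} and \eqref{length}, the left-hand side of \eqref{upper} is at least $2\pi s(\frac9{16}-\gamma^2)-C\cD-C\beta^{-\sigma}$. The proposition follows.
\end{proof}

\subsection{Junction points}
We call $x$ a \emph{junction point} of $\bu$ if $\fm(\bu(x))=\max_i|u_i(x)|$, that is, if the largest modulus is attained by at least three components. This notion is invariant under rescaling.

\begin{lemma}\label{lem:deg}
For every $\eta>0$ there exists $\eps>0$ with the following property. If $\bu$ is continuous and $|\bu-\bY|\le\eps$ on a disc $\{|z|\le\eta\}\times\{y\}$, then this disc contains a junction point.
\end{lemma}

\begin{proof}
Let $F(s):=(|s_1|-s_*,|s_2|-s_*)$, where $s_*:=\max_{j\ge3}|s_j|$. On the boundary of the disc, $F(\bY)$ does not vanish. Its direction turns through those of $(-1,-1)$, $(1,0)$ and $(0,1)$, winding once around the origin. For small $\eps$, the map $F(\bu)$ has the same winding number, so it vanishes in the disc. A zero of $F(\bu)$ is a junction point.
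\end{proof}

\begin{definition}
Let $\delta\in(0,1/10)$, and let $\bu\not\equiv0$ be a solution in a domain $\Omega$. A pair $(x,r)$ is \emph{$\delta$-admissible} if $x$ is a junction point, $\overline{B_{2r/\delta}(x)}\subset\Omega$, and
\[
\cN(p,r/\delta)\le\tfrac34+\delta\qquad\text{for all }p\in B_{r/\delta}(x).
\]
For such a pair we set
\[
\cN^*(x,r):=\max_{q\in\overline{B_r(x)}}\cN(q,r),\qquad\fd(x,r):=\big(\tfrac34-\cN^*(x,r)\big)^+ .
\]
\end{definition}

Let $(x,r)$ be $\delta$-admissible. By the monotonicity of $\cN$, so is $(x,s)$ for $s\le r$. So is $(p,s)$, for every junction point $p\in B_r(x)$ and every $s\le r/2$.

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there exists $\delta>0$ with the following property. If $(x,r)$ is $\delta$-admissible and $\fb(x,r)\ge1/\delta$, then $\cN(x,r)\ge11/16$, and $\bu_{x,r}$ is uniformly $\eps$-close in $B_2$ to a $Y$-profile which vanishes at $0$ and has $H(0,1)=1$.
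\end{lemma}

\begin{proof}
Consider a sequence of such pairs with $\delta_n\to0$. By compactness, a subsequence of the rescalings converges to a nontrivial $\bv\in\cG(\R^N)$ with $\cN(\bv,0,\cdot)\le3/4$. Since $\max_i|v_i(0)|=\fm(\bv(0))=0$, Proposition \ref{prop:low} shows that $\bv$ is a $Y$-profile. In particular $\cN(\bv,0,1)=3/4$.
\end{proof}

\begin{proposition}\label{prop:decay}
There exist $\delta,\kappa,C>0$ such that $\fd(x,r)\le C\,\fb(x,r)^{-\kappa}$ for every solution with $\beta>0$ and every $\delta$-admissible pair $(x,r)$.
\end{proposition}

\begin{proof}
We shall fix, in this order, small constants $\tau$, $\eps$ and $\delta$. For $t>0$, let $\omega(t)\le3/4$ be the supremum of $\fd(x,r)$ over all solutions and all $\delta$-admissible pairs with $\fb(x,r)\ge t$. We claim that there are $\vartheta,c\in(0,1)$ such that
\begin{equation}\label{rec}
\omega(t)\le\vartheta\,\omega(ct)+Ct^{-\sigma}\qquad\text{for }t\ge1/\delta .
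\end{equation}
Iterating \eqref{rec} gives $\omega(t)\le Ct^{-\kappa}$ for any $\kappa\in(0,\sigma]$ with $\vartheta c^{-\kappa}<1$, which is the assertion.

Let $(x,r)$ be $\delta$-admissible, with $\fb(x,r)\ge t\ge1/\delta$. By Lemma \ref{lem:flat} and scaling, we may assume that
\[
x=0,\qquad r=30,\qquad|\bu-\bY|\le\eps\ \text{ in }B_{60},\qquad\cN(0,30)\ge11/16 .
\]
In this normalization $\beta\ge t/C$. Let $e_1,\dots,e_{N-2}$ be the coordinate vectors of the $y$-space. By Lemma \ref{lem:deg}, there are junction points $p_k^\pm$ with $|p_k^\pm\mp10e_k|\le\tau$. Let $\mathcal P$ consist of these points and of $p_0:=0$. For $p\in\mathcal P$, the pair $(p,\tau)$ is $\delta$-admissible. Moreover $H(p,\tau)$ is bounded below if $\eps$ is small compared with $\tau^{3/4}$, so that $\fb(p,\tau)\ge ct$. Thus
\[
\fd_*:=\max_{p\in\mathcal P}\fd(p,\tau)\le\omega(ct).
\]
If $\fd_*>1/8$, then $\fd(0,30)\le1/16\le\fd_*/2$. Otherwise, set
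\[
\gamma:=\tfrac34-\fd_*\in[\tfrac58,\tfrac34],\qquad\Gamma:=\cN^*(0,30)-\gamma .
\]
For each $p\in\mathcal P$ choose $q\in\overline{B_\tau(p)}$ with $\cN(q,\tau)\ge\gamma$, and call these points $q_0$ and $q_k^\pm$. For each of them, $\gamma\le\cN(q,30)\le\gamma+\Gamma$. Hence $\Gamma\ge0$ and
\[
0\le W_\gamma(q,\tau)\le W_\gamma(q,2)\le W_\gamma(q,30)\le C\Gamma .
\]
By \eqref{weiss},
\begin{equation}\label{pinch}
\int_{B_{30}(q)\setminus B_\tau(q)}|(x-q)\cdot\nabla\bu-\gamma\bu|^2+\int_{B_{29}(q)}\beta P(\bu)\le C\Gamma .
\end{equation}
The ball $B_6(q_0)$ is contained in each annulus $B_{30}(q_k^\pm)\setminus B_\tau(q_k^\pm)$. Subtracting the expressions $(x-q)\cdot\nabla\bu-\gamma\bu$ for $q=q_k^+$ and $q=q_k^-$, we find
\begin{equation}\label{transl}
\int_{B_6(q_0)}|\xi_k\cdot\nabla\bu|^2\le C\Gamma,\qquad\xi_k:=\frac{q_k^+-q_k^-}{20},\qquad|\xi_k-e_k|\le\tau .
\end{equation}

We now move the origin to $q_0$, and rotate so that the $y$-space is spanned by the $\xi_k$. This rigid motion can be chosen $C\tau$-close to the identity. In the new coordinates $|\bu-\bY|\le\eps+C\tau^{3/4}\le\eps_0$ in $B_8$, if $\tau$ and $\eps$ are small. By \eqref{pinch} and \eqref{transl}, $\cD+W_\gamma(0,2)^+\le C\Gamma$. Proposition \ref{prop:key} gives $\fd_*\le C_1(\Gamma+\beta^{-\sigma})$, where we may take $C_1\ge2$. Therefore, in the original coordinates,
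\[
\tfrac34-\cN^*(0,30)=\fd_*-\Gamma\le(1-C_1^{-1})\,\fd_*+\beta^{-\sigma}.
\]
This proves \eqref{rec} with $\vartheta=1-C_1^{-1}$.
\end{proof}

From now on, $\delta$ is the constant of Proposition \ref{prop:decay}.

\begin{corollary}\label{cor:growth}
Let $R\ge1$, let $(x,R)$ be $\delta$-admissible, and let $\fb(x,1)\ge b_0>0$. Then
\[
H(x,R)\ge c\,R^{3/2}H(x,1),
\]
where $c>0$ depends also on $b_0$.
\end{corollary}

\begin{proof}
Let $4\le s\le R$ and $r:=\sqrt s\le s/2$. Since $\fb(x,r)\ge b_0r^2$, Proposition \ref{prop:decay} provides $q\in\overline{B_r(x)}$ with
\[
\cN(q,s-r)\ge\cN(q,r)\ge\tfrac34-Cs^{-\kappa}.
\]
As $B_{s-r}(q)\subset B_s(x)$, we have $E(x,s)\ge(1-r/s)^{N-2}E(q,s-r)$. As $\cN(x,4s)\le1$, \eqref{supH} and \eqref{doub} give $|\bu|^2\le CH(x,s)$ in $B_{2s}(x)$. Proposition \ref{prop:small}($i$) then yields
\[
|H(q,s-r)-H(x,s)|\le C(r/s)^{\alpha_0}H(x,s).
\]
Altogether $\cN(x,s)\ge\frac34-Cs^{-\kappa'}$, with $\kappa':=\min\{\kappa,\alpha_0/2\}$. After enlarging $C$, this holds for all $s\in[1,R]$. We conclude by integrating the first inequality in \eqref{logH}.
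\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:H}
For every $\nu>0$ there exists $C_\nu$ with the following property. If $\bu\not\equiv0$ is a solution in a ball containing $\overline{B_1}$, and $\cN(0,r)\ge\nu$ for some $r\in(0,1]$, then
\[
H(0,r)\le C_\nu\,r^{3/2}H(0,1).
\]
\end{proposition}

\begin{proof}
Suppose that $\cN(\bu_n,0,r_n)\ge\nu$ and $H(\bu_n,0,r_n)>n\,r_n^{3/2}H(\bu_n,0,1)$. By \eqref{doub}, $\cN(\bu_n,0,r_n)<3/4$. Let $t_n$ be the largest radius in $[r_n,1]$ with $\cN(\bu_n,0,t_n)\le3/4$. By \eqref{doub} again, $H(\bu_n,0,t_n)\le t_n^{3/2}H(\bu_n,0,1)$. Set $\bv_n:=(\bu_n)_{0,r_n}$ and $R_n:=t_n/r_n$. Then
\begin{equation}\label{contr}
\nu\le\cN(\bv_n,0,r)\le\tfrac34\ \text{ for }1\le r\le R_n,\qquad1\le H(\bv_n,0,R_n)\le R_n^{3/2}/n .
\end{equation}
In particular $R_n\to\infty$. We show that Corollary \ref{cor:growth} applies to $\bv_n$.

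\smallskip
\emph{Step 1) A junction point at bounded distance.} By compactness, we may assume that $\bv_n\to\bv$, with $\nu\le\cN(\bv,0,+\infty)\le3/4$. The limit is nonconstant and has sublinear growth, so it is not harmonic. Hence the parameters of $\bv_n$ are bounded away from $0$ for large $n$, and $\bv$ is either a solution with positive parameter or an element of $\cG(\R^N)$.

In both cases, along a sequence $T\to\infty$, the maps $\bv_{0,T}$ converge to an element of $\cG(\R^N)$ whose frequency at $0$ is a constant in $[\nu,3/4]$. This map is homogeneous, so it vanishes at $0$. It is a $Y$-profile by Proposition \ref{prop:low}. By Lemma \ref{lem:deg}, for some fixed $T$ and all large $n$, $\bv_n$ has a junction point $x_n\in B_T$. Since $H(\bv,\cdot,1)$ is positive on $\overline{B_T}$, both $H(\bv_n,x_n,1)$ and $\fb(\bv_n,x_n,1)$ are bounded away from $0$.

\smallskip
\emph{Step 2) Admissibility.} A subsequence of $(\bv_n)_{0,R_n}$ converges locally in $B_1$. The limit is nontrivial by \eqref{doub}, and has $\cN(0,1/2)\le3/4$. The frequency at radius $1/2$ is continuous in the center, and converges uniformly for centers near $0$. So there is $\eta\in(0,1/10)$ such that, for large $n$,
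\[
\cN(\bv_n,p,R_n/2)\le\tfrac34+\delta\qquad\text{whenever }|p|\le2\eta R_n .
\]
Hence $(x_n,\delta\eta R_n)$ is $\delta$-admissible for large $n$.

\smallskip
By Corollary \ref{cor:growth} and \eqref{supH},
\[
cR_n^{3/2}\le H(\bv_n,x_n,\delta\eta R_n)\le CH(\bv_n,0,R_n),
\]
which contradicts \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, there is $\nu>0$ such that, for every nontrivial solution,
\begin{equation}\label{smallN}
\cN(x,r)\le\nu\quad\Longrightarrow\quad\inf_{B_{r/2}(x)}|\bu|\ge\osc_{B_{r/2}(x)}\bu .
\end{equation}
Indeed, if $\cN(\bu_n,x_n,r_n)\to0$, a subsequence of $(\bu_n)_{x_n,r_n}$ converges locally uniformly in $B_1$ to a constant, which is nonzero by \eqref{doub}.

Let now $\bu$ be a bounded solution in $B_1$. If $\inf_{B_1}|\bu|\ge\osc_{B_1}\bu$, the theorem follows from Proposition \ref{prop:small}($ii$). Otherwise $\sup_{B_1}|\bu|\le2\osc_{B_1}\bu$. By scaling, it is then enough to prove that $[\bu]_{3/4,B_{1/2}}\le C$ when $|\bu|\le1$.

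Fix $x\in B_{1/2}$. Let $r_x$ be the largest $r\in(0,1/4]$ with $\cN(x,r)\le\nu$, or $r_x:=0$ if there is none. We have $H(x,r)\le Cr^{3/2}$ for $r_x\le r\le1/4$, $r>0$. This is trivial if $r_x=1/4$, and follows from Proposition \ref{prop:H} otherwise. By \eqref{supH},
\[
\osc_{B_{r/2}(x)}\bu\le Cr^{3/4}\qquad\text{for such }r.
\]
If $r_x>0$, then by \eqref{smallN} we can apply Proposition \ref{prop:small}($ii$) in $B_{r_x/2}(x)$, and obtain
\[
[\bu]_{3/4,B_{r_x/4}(x)}\le Cr_x^{-3/4}\osc_{B_{r_x/2}(x)}\bu\le C .
\]
The last two estimates give $|\bu(x)-\bu(x')|\le C|x-x'|^{3/4}$ for all $x'\in B_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In view of Theorem \ref{thm:main} and Lemma \ref{lem:lim}, only the bound on $\fm$ remains to be proved. Let $x\in K$ and $m:=\fm(\bu_\beta(x))>0$. Put $r:=cm^{4/3}$, with $c$ small and independent of $\beta$. In $B_{2r}(x)$, three components have modulus at least $m/2$ and oscillation at most $m$. By \eqref{cacc}, $\beta m^5\le Cr^{-2}m$, that is, $m^{20/3}\le C/\beta$.
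\end{proof}

\section{Proof of Theorem \ref{thm:bdry}}\label{sec:bdry}

\subsection{Limits with values in a ray}
One of the boundary blow-ups takes values in a ray. The next lemma deals with such maps. It is close to the regularity theory of \cite{CL,TT}, but we give a direct proof.

\begin{lemma}\label{lem:ray}
Let $\bp\in\R^d$ be a unit vector, and let $f\ge0$ satisfy $f\bp\in\cG(\Omega)$. Then $|\nabla f|^2$ coincides almost everywhere with a subharmonic function.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is connected and $f\not\equiv0$. Note that $f$ is harmonic in $\{f>0\}$.

\smallskip
\emph{Step 1) The frequency at zeros.} The class of all such functions is closed under rescaling and limits. As in Proposition \ref{prop:low}, let $\gamma_*>0$ be the infimum of the frequencies at zeros within this class, and suppose that $\gamma_*\le1$. Then the class contains nontrivial entire functions $g$ with $g(0)=0$ and $\cN(0,\cdot)\le\gamma_*$, and any such $g$ is $\gamma_*$-homogeneous about each of its zeros. By \eqref{affine}, its zero set is a subspace. If the codimension were at least $2$, then $g$ would be harmonic and nonnegative with a zero, hence trivial. So $g=c_+(x\cdot e)^++c_-(x\cdot e)^-$ for a unit vector $e$, and $\gamma_*=1$. Moreover $c_+=c_-$ by \eqref{inner}.

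We have shown that $\cN\ge1$ at every zero, and that a nontrivial entire element with $g(0)=0$ and $\cN(0,\cdot)\le1$ has the form $c|x\cdot e|$.

\smallskip
\emph{Step 2) The mean value inequality.} Let
\[
\Theta(x,r):=\fint_{B_r(x)}|\nabla f|^2=\frac{\cN(x,r)}{|B_1|}\,\frac{H(x,r)}{r^2}.
\]
If $f(x)=0$, this is nondecreasing in $r$, by Step 1 and \eqref{doub}. If $f(x)>0$, it is nondecreasing as long as $f>0$ in $B_r(x)$. So $\Theta(x):=\Theta(x,0^+)$ is defined everywhere, equals $|\nabla f|^2$ almost everywhere, and satisfies the sub-mean value inequality on small balls. It remains to prove that $\Theta$ is upper semicontinuous at any zero $x_0$.

\smallskip
\emph{Step 3) Upper semicontinuity.} Let $x_n\to x_0$, let $\bar x_n$ be a zero nearest to $x_n$, and let $d_n:=|x_n-\bar x_n|$. By monotonicity at $\bar x_n$,
\begin{equation}\label{usc}
\limsup_n\Theta(\bar x_n,2d_n)\le\inf_{r>0}\Theta(x_0,r)=\Theta(x_0).
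\end{equation}
This suffices if $d_n=0$, so let $d_n>0$. Then $\Theta(x_n)\le\Theta(x_n,d_n)\le2^N\Theta(\bar x_n,2d_n)$, which settles the case $\Theta(x_0)=0$.

If $\Theta(x_0)>0$, then $\cN(x_0,0^+)=1$ by \eqref{doub}. Hence $\cN(\bar x_n,Rd_n)\to1$ for every $R>0$. By compactness and Step 1, any subsequence of $f_{\bar x_n,d_n}$ has a further subsequence converging to some $c|x\cdot e|$, $c>0$. The convergence is strong in $H^1_\loc$. It is also $C^1$ near the points $(x_n-\bar x_n)/d_n$, since the functions are harmonic in the unit balls around them. Thus $\Theta(x_n)/\Theta(\bar x_n,2d_n)\to1$, and we conclude by \eqref{usc}.
\end{proof}

\subsection{Estimates up to the boundary}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
By the maximum principle, $|u_i|\le\max_{\pa\Omega}|\psi_i|$. For fixed $\beta$, the function $\Delta\bu$ is thus bounded. Since $\pa\Omega$ is $C^1$, the standard barrier argument on cones close to a half-space gives $[\bu]_{3/4,\overline\Omega}<\infty$. If the theorem fails, by scaling there are solutions $\bu_n$ with
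\[
[\bu_n]_{3/4,\overline\Omega}=1,\qquad\|\bpsi_n\|_{C^{0,3/4}(\pa\Omega)}\to0 .
\]
In particular $\bu_n\to0$ uniformly.

\smallskip
\emph{Step 1) Blow-up at the boundary.} Take $x_n,x_n'\in\Omega$ whose H\"older quotient is at least $1/2$. Let $\xi_n\in\pa\Omega$ be nearest to $x_n$, and set $d_n:=|x_n-\xi_n|$ and $s_n:=d_n+|x_n-x_n'|$. We have
\[
\osc_{\Omega\cap B_{2s_n}(\xi_n)}\bu_n\ge c\,s_n^{3/4}.
\]
This is immediate if $|x_n-x_n'|\ge d_n/2$, and otherwise it follows from Theorem \ref{thm:main} in $B_{d_n}(x_n)$. Hence $s_n\to0$.

Let $\bv_n:=s_n^{-3/4}\bu_n(\xi_n+s_n\,\cdot)$, extended to $\R^N$ with bounded $3/4$-H\"older seminorm. Up to a subsequence and a rotation, the rescaled domains converge to $\HH:=\{x_N>0\}$. Since $P(\bv_n(0))=0$, we may also assume that
\[
v_{1,n}(0)\ge v_{2,n}(0)\ge0,\qquad v_{j,n}(0)=0\quad\text{for }j\ge3 .
\]
Define $\mathcal U\subset\{1,2\}$, now possibly empty, and the limits $w_i$ as in the proof of Lemma \ref{lem:unb}. The map $\bw$ is globally $3/4$-H\"older and nonconstant on $\overline\HH$. It is constant on $\pa\HH$, because $[\bpsi_n]_{3/4,\pa\Omega}\to0$. By Lemma \ref{lem:acf}($ii$), in $\HH$ we have $w_j\equiv0$ for $j\ge3$, and $w_i^-\equiv0$ for $i\in\{1,2\}\setminus\mathcal U$. By the same lemma, $\bw$ cannot be harmonic in $\HH$.

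\smallskip
\emph{Step 2) Reduction to a ray.} For $i\in\mathcal U$, the local computation in Step 1 of Lemma \ref{lem:unb} shows that $w_i$ is harmonic, since no triple of indices lies in $\mathcal U$. If $\mathcal U=\{1\}$, then $w_2$ is harmonic too, by Lemma \ref{lem:fold}. So $\mathcal U$ must be empty. Moreover $\bw$ is not a solution, since a solution with at most two nontrivial components is harmonic. Therefore $\bw\in\cG(\HH)$, and $\bw$ is harmonic in $\{\bw\ne0\}$ by Corollary \ref{cor:fold}.

For every $\mathbf q\in\R^d$ orthogonal to $\bw(0)$, the function $|\mathbf q\cdot\bw|$ is then subharmonic and vanishes on $\pa\HH$. So it vanishes identically. It follows that $\bw(0)\ne0$ and $\bw=f\bp$, where $\bp:=\bw(0)/|\bw(0)|$, $f\ge0$, and $f=f(0)>0$ on $\pa\HH$.

\smallskip
\emph{Step 3) Conclusion.} By H\"older continuity, $f$ is positive, hence harmonic, in a strip along $\pa\HH$. The odd reflection of $f-f(0)$ is harmonic across $\pa\HH$. Thus the even reflection of the function $\Theta$ from Lemma \ref{lem:ray} is subharmonic in $\R^N$. By \eqref{cacc} and the H\"older bound, for $x\in\HH$,
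\[
\Theta(x)\le\fint_{B_{x_N/4}(x)}|\nabla f|^2\le Cx_N^{-1/2}.
\]
So the averages of $\Theta$ over balls of radius $R$ are $O(R^{-1/2})$, and $\Theta\equiv0$. Hence $\bw$ is constant, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:liou}}\label{sec:sharp}

By Theorem \ref{thm:main} and scaling, $[\bu]_{3/4,B_{R/2}}\le CR^{-3/4}\osc_{B_R}\bu$. This proves the first assertion.

For the second, we adapt the equivariant construction used for binary systems in \cite{BTWW}. It suffices to treat $N=2$ and $d=3$, since we can add variables and zero components. Let $\mathcal R$ be the rotation by $2\pi/3$. Call $\bu$ \emph{equivariant} if $u_{i+1}(\mathcal Rx)=u_i(x)$, with indices modulo $3$. The map $\bY$ is equivariant.

Let $\bu_\beta$ minimize $\int_{B_1}(|\nabla\bu|^2+\beta P(\bu))$ among equivariant maps in $\bY+H^1_0(B_1,\R^3)$. Replacing the components by their moduli, we may assume that they are nonnegative. The energy is invariant under the symmetry, so $\bu_\beta$ is a weak, hence smooth, solution of \eqref{sys} in $B_1$. Its energy is at most
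\[
\int_{B_1}|\nabla\bY|^2=\frac34\int_{S_1}|\bY|^2 .
\]
Therefore $\cN(\bu_\beta,0,r)\le3/4$ for all $r<1$, and $H(\bu_\beta,0,r)\ge cr^{3/2}$ by \eqref{doub}.

The function $r\mapsto\fb(0,r)$ is continuous, tends to $0$ as $r\to0$, and is at least $c\beta r^5$. So for large $\beta$ there is $r_\beta$ with $\fb(0,r_\beta)=1$, and $r_\beta\to0$ as $\beta\to+\infty$. By compactness, a subsequence of $(\bu_\beta)_{0,r_\beta}$ converges to an entire solution $\bU$ with parameter $1$. It is nonnegative and equivariant, with $H(0,1)=1$ and $\cN(0,\cdot)\le3/4$. By \eqref{supH} and \eqref{doub}, $|\bU|\le C(1+|x|^{3/4})$.

By equivariance, all three components are nontrivial, so they are positive by the strong maximum principle. Hence $\fm(\bU(0))>0$ and $\Delta U_1>0$. In particular, $\bU$ is not constant.\qed

\end{document}
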